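\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\DD}{\mathbb D}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\GW}{GW}
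\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}

\title[Quadratic Euler characteristic of tropical complete intersections]{Quadratic Euler characteristic of tropical complete intersections and of tropically nonsingular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertrand and Bihan proved that primitive patchworking produces real complete intersections whose Euler characteristic is the signature of their complexification. We lift this equality to an identity of quadratic forms. The identity holds over every henselian valued field of characteristic not $2$, including $\Q_2$, and for every tropically nonsingular subvariety of a torus. We determine exactly the valued fields over which it is true. For complete intersections we also remove primitivity: the quadratic Euler characteristic is an alternating sum over the interior cells of the mixed subdivision.
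\end{abstract}

\maketitle

\section*{Introduction}

Real varieties obtained by primitive patchworking satisfy
\[
\chi(\R Y)=\sigma(\C Y),
\]
where $\chi$ is the Euler characteristic and $\sigma$ the signature. This was proved by Itenberg \cite{It} for surfaces, by Bertrand \cite{Be} for hypersurfaces, and by Bertrand and Bihan \cite{BB} for nondegenerate tropical complete intersections. Renaudineau and Shaw \cite{RS} explained the hypersurface case through tropical homology. Brugall\'e \cite{Br}, and then Rau, Renaudineau and Shaw \cite{RRS}, extended the equality to all real varieties near a nonsingular tropical limit. A version without convexity is in \cite{BLR}.

All these theorems concern the real numbers. A variety $Y$ over any field $K$ of characteristic not $2$ has a quadratic Euler characteristic $\chi(Y)$ in the Grothendieck--Witt ring $\GW(K)$. Over $\R$, its signature is $\chi(\R Y)$. Over a $p$-adic field it records the discriminant and the Hasse invariant of the cup product on de Rham cohomology, which in general vary with the coefficients of the equations.

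We show that they do not vary when the tropicalization is nonsingular. If $K$ is henselian and $Y$ is a nondegenerate tropical complete intersection over $K$, then
\[
\chi(Y)=\frac{e+\sigma}2\qf1+\frac{e-\sigma}2\qf{-1},
\]
where $e$ and $\sigma$ are the Euler characteristic and the mixed signature of a generic complex intersection with the same Newton polytopes. Theorem~\ref{T:A} gives this for all tropically nonsingular varieties, under a hypothesis on $K$ which is necessary and sufficient. Theorem~\ref{T:B} is a patchworking formula for complete intersections with an arbitrary dual subdivision. Neither theorem restricts the residue characteristic.

The alternating sums which appear are modelled on the formula of Katz and Stapledon \cite{KS} for the motivic nearby fiber. Quadratic Euler characteristics of nearby cycles were studied by Levine, Pepin Lehalleur and Srinivas \cite{LPS} and by Azouri \cite{Az}. Over Laurent series of characteristic $0$, these works offer another route to our formulas. We know of no earlier statement of this kind in mixed or positive characteristic. Other quadratic invariants have been computed tropically, for instance in \cite{MPS}.

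Sections \ref{S:chi}--\ref{S:E} contain the preliminaries and Section~\ref{S:main} the statements. When the residue characteristic is not $2$, we count the zeros of a generic logarithmic form (Sections \ref{S:index} and \ref{S:odd}). This refines the use of such zeros to compute ordinary Euler characteristics, as in \cite{Hu}. In residue characteristic $2$ a unimodular form is not determined by its reduction, and the count is not enough. There we use the convergence of the Gauss--Manin connection for complete intersections (Section~\ref{S:ci2}), and tropical cohomology for the other varieties (Section~\ref{S:gen2}). Only this last case depends on the preprint \cite{AP} of Amini and Piquerez.

\section{Quadratic Euler characteristic}\label{S:chi}

Let $L$ be a field of characteristic not $2$. An element of $\GW(L)$ is determined by its rank and its class in the Witt ring $\W(L)$. We use the following theorems of Springer and Milnor \cite{La}.
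\begin{itemize}
\item $\W(L)$ injects into the Witt ring of a purely transcendental extension, of an extension of odd degree, and hence of the perfect closure.
\item $\W(L((s)))=\W(L)\oplus\qf s\W(L)$.
\item A class over $L(s_1,\dots,s_n)$ whose second residues vanish along all prime divisors of $\A^n$ comes from $\W(L)$. A class over $L(s)$ whose second residues vanish on $\Gm$ lies in $\W(L)\oplus\qf s\W(L)$.
\end{itemize}

From now on $\chi$ denotes the quadratic Euler characteristic with compact supports \cite{ABOWZ,Le,LPS}. It is a ring homomorphism $K_0(\mathrm{Var}_L)\to\GW(L)$ which commutes with field extensions, and $\chi(\A^1)=\qf{-1}$. The rank $e(Y)$ of $\chi(Y)$ is the usual Euler characteristic. For $L$ real closed, its signature is the Euler characteristic with compact supports of $Y(L)$. We write $w(Y)$ for its Witt class, so that $w(\Gm)=-2$.

\begin{thm}[Levine--Raksit \cite{LR}]\label{T:LR}
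Let $X$ be smooth and projective of pure dimension $d$. If $d$ is odd, then $w(X)=0$. If $d=2m$, then $w(X)$ is the class of the cup product on $H^m(X,\Omega^m)$.
\end{thm}

In characteristic $0$, the Hodge filtration shows that $w(X)$ is also the class of $H^{2m}_{\dR}(X)$, with the trace normalized so that a zero-cycle has its usual degree.

Let $Y$ be smooth of relative dimension $d$ over a ring $R$, and let $\omega$ be a $1$-form on $Y$. Let $Z$ be an open and closed part of the zero scheme of $\omega$ which is finite over $R$. Then $Z$ is flat, and $\Omega^d_Y|_Z$ carries the unimodular symmetric form of Scheja and Storch (see \cite{BW}). If $\omega=\sum a_i\,dx_i$ in \'etale coordinates, this form is the Grothendieck residue
\[
(g\,dx,h\,dx)\longmapsto\Res\begin{bmatrix}gh\,dx\\ a_1,\dots,a_d\end{bmatrix},\qquad dx=dx_1\wedge\dots\wedge dx_d.
\]
It commutes with base change. When $R$ is a field and $Z$ is the whole zero scheme, we call its Witt class the \emph{index} $\ind(\omega)$. We have $\ind(c\omega)=\qf{c^d}\ind(\omega)$, and the index is $w(Y)$ when $d=0$.

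\begin{thm}[Levine {\cite[Corollary 10.4]{Le}}]\label{T:RH}
Let $X$ be smooth and projective of even dimension. If $\varphi:X\to\PP^1$ has finitely many critical points, none above $\infty$, then $w(X)$ is the index of $d\varphi$ on $\varphi^{-1}(\A^1)$.
\end{thm}

\section{Valued fields}\label{S:fields}

Throughout, $K$ is a field of characteristic not $2$ with a valuation $\val:K^*\to\R$. We put $|\cdot|=e^{-\val}$ and write $O$, $\mathfrak m$, $\kappa$ for the valuation ring, its maximal ideal and the residue field.

\begin{definition}
The field $K$ is \emph{$2$-henselian} if $x^2+x+c$ has a root in $K$ for every $c\in\mathfrak m$, that is, if $1+4\mathfrak m$ consists of squares. It is \emph{full} if it is complete and $\val(K^*)=\R$.
\end{definition}

Henselian fields, such as local fields and fields of Puiseux series, are $2$-henselian.

\begin{lemma}\label{L:full}
A $2$-henselian field $K$ has a full valued extension $K'$ such that $\GW(K)\to\GW(K')$ is injective.
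\end{lemma}

\begin{proof}
Let $q$ be an anisotropic diagonal form, with bilinear form $b$. We claim that $|q(x)|\ge\varepsilon\|x\|^2$ for some $\varepsilon>0$, where $\|\cdot\|$ is the maximum norm. Suppose that $\|x\|=1$ and choose a basis vector $y$ with $|b(x,y)|=|q(y)|$. If $q(x)$ is small enough, then $b(x,y)^2-q(x)q(y)$ lies in $b(x,y)^2(1+4\mathfrak m)$, so it is a nonzero square. Then $x$ and $y$ span a hyperbolic plane, a contradiction.

By the claim, anisotropic forms stay anisotropic over the completion, so we may assume $K$ complete. If the valuation is trivial, pass to $K((t))$. If it is discrete, adjoin compatible $3^j$-th roots of a uniformizer for all $j$. These steps are injective on Witt rings, and $K$ is now henselian with dense value group. Fix a nonprincipal ultrafilter on $\mathbb N$. Let $K'$ be the ring of bounded sequences in $K$, modulo those which tend to $0$ along the ultrafilter. This is a full field. The inequality of the claim passes to $K'$, so anisotropic forms stay anisotropic.
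\end{proof}

If $\val(K^*)=\R$ and $\operatorname{char}\kappa\ne2$, every form over $K$ comes from a unimodular form over $O$. Reduction then defines a ring homomorphism $\spe:\GW(K)\to\GW(\kappa)$, which is an isomorphism when $K$ is henselian.

\section{Initial degenerations and tropical compactifications}\label{S:trop}

Let $M$ and $N$ be dual lattices of rank $n$, let $T=\Spec K[M]$, and let $Y\subset T$ be a closed subscheme of pure dimension $d$. In this section $K$ is full. Over another field, the definitions are applied after extension to a full field, whose choice does not matter.

For $a\in N_\R$ choose $t\in T(K)$ with $\val(t)=a$, and let $\cY_a$ be the closure of $t^{-1}Y$ in $T_O$. Its special fiber $\ini_aY\subset T_\kappa$ is well defined up to translation. The tropicalization $\Trop Y$ is the set of $a$ for which it is nonempty. Call a subscheme of a torus \emph{linear} if it is defined by equations of degree one in suitable monomial coordinates. It is then the complement of a hyperplane arrangement.

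\begin{definition}
The scheme $Y$ is \emph{sch\"on} if every $\ini_aY$ is smooth. It is \emph{tropically nonsingular} if every nonempty $\ini_aY$ is linear.
\end{definition}

In the second case $\Trop Y$ is locally a Bergman fan with weights $1$. For the converse, which we do not use, see \cite[\S7]{KS}.

A linear subscheme is the product of its stabilizer, which is a torus, and of linear subschemes attached to the connected components of its matroid. Its quotient by a subtorus of the stabilizer is therefore linear.

\subsection*{Complete intersections}
Let $f=(f_1,\dots,f_k)$, where $f_i=\sum_mc_{i,m}x^m$ has Newton polytope $\Delta_i$. Put $\Delta=\sum\Delta_i$ and let $V(f)\subset T$ be the zero scheme. For $a\in N_\R$, let $f_i^a\in K[M]$ be the sum of the terms of $f_i$ for which $\val(c_{i,m})+m\cdot a$ is minimal. Let $\ini_af_i\in\kappa[M]$ be the reduction of $f_i(tx)$ after scaling it to norm $1$.

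The system $f^a$ is constant on the open cells $\xi$ of a subdivision $\Xi$ of $N_\R$, and we also write it $f^\xi$. This subdivision is dual to the mixed subdivision of $\Delta$. If $\dim\Delta=n$, its bounded cells correspond to the cells not contained in $\partial\Delta$.

We call $f$ a \emph{sch\"on system} if, for every $a$, the Jacobian matrix of $\ini_af$ has rank $k$ at all points of $V(\ini_af)$. The scaled equations then define $O$-schemes which are smooth along their special fibers. So $V(f)$ is a smooth complete intersection and $\ini_aV(f)=V(\ini_af)$. The systems $f^\xi$ and the truncations of $f$ to the faces of $\Delta$ are sch\"on too, because their initial systems are translates of initial systems of $f$.

Following \cite{BB}, $f$ is \emph{nondegenerate} if it induces a primitive triangulation of the Cayley polytope. In this case, after division of each $f^a_i$ by one of its terms, the nonzero exponents of the system form part of a basis of $M$. Thus $f$ is sch\"on and $V(f)$ is tropically nonsingular.

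\subsection*{Compactifications}
Let $Y$ be sch\"on. We recall Tevelev's construction \cite{Te}, in the form given by Gubler \cite[\S12]{Gu}. There is a polyhedral complex $\cP$ with support $\Trop Y$, and an associated toric $O$-scheme $\PP_\cP$, with two properties: the closure $\cX$ of $Y$ in $\PP_\cP$ is proper, and the multiplication map $\mu:T_O\times\cX\to\PP_\cP$ is faithfully flat. Refining $\cP$ replaces $\mu$ by its pullback. After intersecting the cells with a sufficiently fine smooth projective fan $\Sigma$, we may assume that every recession cone $\rec\xi$ belongs to $\Sigma$.

The fiber of $\mu$ over the $O$-point defined by $t$ is isomorphic to $\cY_a$. Hence $\mu$ is smooth along the special fiber, and everywhere because $\cX$ is proper. Let $Y_\xi$ be the stratum of $\cX_\kappa$ attached to $\xi\in\cP$. Restricting $\mu$ to orbit closures, and pulling back to their toric resolutions, gives the following facts.
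\begin{itemize}
\item[(T1)] The closure $X$ of $Y$ in $X_\Sigma$ is smooth and transverse to the orbits. We write $Y_\tau$ for its intersection with the orbit of $\tau\in\Sigma$.
\item[(T2)] If $a$ is in the relative interior of $\xi$, then $\ini_aY\simeq Y_\xi\times\Gm^{\dim\xi}$.
\item[(T3)] Each $Y_\tau$ is sch\"on, with cells $\xi/\tau$ for $\tau\subset\rec\xi$ and with the same strata $Y_\xi$. It is tropically nonsingular if $Y$ is.
\item[(T4)] Let $v$ be a vertex and $\Sigma_v$ a smooth projective fan subdividing all tangent cones $C_v\xi$. The closure of $Y_v$ in $X_{\Sigma_v}$ is smooth and transverse to the orbits. Its strata are $Y_\xi\times\Gm^{\dim\xi-\dim\gamma}$, for the cones $\gamma$ whose relative interior lies in that of $C_v\xi$.
\end{itemize}

\section{E-polynomial and mixed signature}\label{S:E}

For a finite union $S$ of relatively open polyhedra in $N_\R$, let $e_b(S)$ be the Euler characteristic with compact supports of $S\cap[-r,r]^n$ for large $r$. This is additive. It equals $(-1)^{\dim\xi}$ on a bounded open cell $\xi$, and $1$ on an affine space. It vanishes on an open cell whose recession cone is not a vector space.

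Let $Y$ be tropically nonsingular. The class of $\ini_aY$ in $K_0(\mathrm{Var}_\kappa)$ is $P_a([\A^1])$, where $P_a$ is the characteristic polynomial of the arrangement. Following \cite{KS}, put
\[
P_Y(q)=\int_{N_\R}P_a(q)\,de_b(a)=\sum_{\xi\in\cP\text{ bounded}}(-1)^{\dim\xi}P_\xi(q).
\]
Let $\cF^\bullet_a$ be the quotient of $\bigwedge^\bullet M$ by the forms which vanish on all cells of $\Trop Y$ through $a$. By Zharkov \cite{Zh}, this is the Orlik--Solomon algebra of the arrangement, with its standard generators. In particular
\begin{equation}\label{E:OS}
P_a(q)=\sum_p(-1)^p\operatorname{rk}\cF^p_a\;q^{d-p},
\end{equation}
and $P_Y$ depends only on $\Trop Y$.

Recall from \cite{BB} that the \emph{mixed signature} of a complex variety $Z$ is $E(Z;-1,1)$, where $E$ is the Hodge--Deligne polynomial. It is the signature when $Z$ is smooth and projective. The next result is in \cite{KS} for families over a complex disc. We need it in mixed characteristic as well.

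\begin{prop}\label{P:E}
Suppose $\operatorname{char}K=0$. Let $Y_\C$ be obtained by embedding a finitely generated field of definition of $Y$ in $\C$. Then $P_Y(q)=E(Y_\C;q,1)$.
\end{prop}

\begin{proof}
For a vector bundle $\mathcal E$ of rank $r$ on a proper scheme over a field, put $G(\mathcal E)=\sum_{p,i}(-1)^{p+i}h^i(\bigwedge^p\mathcal E)\,q^{r-p}$. Let $U$ be the complement of a strict normal crossings divisor $D$ in a smooth projective variety, with closed strata $X_I$. The residue filtration gives
\[
G(\Omega^1(\log D))=\sum_I(-1)^{|I|}G(\Omega^1_{X_I}).
\]
In characteristic $0$ this is $E(U_\C;q,1)$.

If $U$ is linear over any field and is compactified as in (T4), it is the characteristic polynomial of $U$. Indeed, toric modifications preserve the cohomology of logarithmic forms, so we may use the wonderful compactification. Its closed strata are products of wonderful compactifications, each obtained from a projective space by blowing up smaller ones. Now $G(\Omega^1)$ and the class in $\Z[[\A^1]]$, viewed as a polynomial in $q=[\A^1]$, agree on projective spaces and obey the same product and blow-up formulas.

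Let $\mathcal E$ be the relative cotangent bundle of $\mu$, restricted to $\{1\}\times\cX$. On $X$ it is $\Omega^1(\log D)$. On a toric resolution of the closure $X_\xi$ of $Y_\xi$, it is an extension of a trivial bundle of rank $\dim\xi$ by the logarithmic cotangent bundle. Toric singularities are rational, so (T2) gives $G(\mathcal E|_{X_\xi})=P_\xi$. There is an exact sequence
\[
0\to\cO_{\cX_\kappa}\to\bigoplus_{\dim\xi=0}\cO_{X_\xi}\to\bigoplus_{\dim\xi=1}\cO_{X_\xi}\to\cdots,
\]
with sums over bounded cells. By flatness of $\mu$ it suffices to check this on the affine charts of $\PP_\cP$. There it says, in each degree $m\in M$, that the bounded faces of a pointed polyhedron form a contractible complex. Since $\cX$ is flat and proper, $G(\mathcal E|_X)=G(\mathcal E|_{\cX_\kappa})=P_Y$.
\end{proof}

\section{Statement of the main results}\label{S:main}

\begin{thm}\label{T:A}
Let $K$ be a $2$-henselian field of characteristic not $2$, and let $Y\subset T$ be tropically nonsingular. Put $e=P_Y(1)$ and $\sigma=P_Y(-1)$. Then
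\begin{equation}\label{E:A}
\chi(Y)=P_Y(\qf{-1})=\frac{e+\sigma}2\qf1+\frac{e-\sigma}2\qf{-1}\quad\text{in }\GW(K).
\end{equation}
Conversely, if \eqref{E:A} holds over a valued field $K$ for all nondegenerate polynomials of degree $2$ in one variable, then $K$ is $2$-henselian.
\end{thm}

\begin{thm}\label{T:B}
Let $K$ be a $2$-henselian field of characteristic not $2$, and let $f$ be a sch\"on system with $\dim\Delta=n$. Then
\begin{equation}\label{E:B}
\chi(V(f))=\sum_{\xi\in\Xi\text{ \rm bounded}}(-1)^{\dim\xi}\,\chi(V(f^\xi))\quad\text{in }\GW(K).
\end{equation}
\end{thm}

For a nondegenerate system, $V(f^\xi)$ is linear with class $P_\xi([\A^1])$. So \eqref{E:A} follows from \eqref{E:B} in this case, after splitting off a torus if $\dim\Delta<n$.

\begin{cor}\label{C:main}
Let $K$ be $2$-henselian of characteristic not $2$.
\begin{enumerate}
\item If $f$ is nondegenerate, then $\chi(V(f))$ depends only on $\Delta_1,\dots,\Delta_k$. It equals $\frac{e+\sigma}2\qf1+\frac{e-\sigma}2\qf{-1}$, where $e$ and $\sigma$ are the Euler characteristic and the mixed signature of a generic complex intersection with these Newton polytopes. The same is true of the intersections in $X_\Delta$.
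\item Let $\operatorname{char}K=0$, let $Y$ be tropically nonsingular of even dimension $d$, and let $X$ be as in {\rm(T1)}. Then $H^d_{\dR}(X)$ and $H^d(X_\C,\Q)\otimes K$ are isometric.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose a system with the same valuations of coefficients over a full field of characteristic $0$. It has the same polynomial $P$. The face truncations of all its subsystems define smooth complete intersections, so its $E$-polynomial is the generic one \cite{DK}. Apply Proposition~\ref{P:E} and Theorem~\ref{T:A}. For $X_\Delta$, sum over the orbits.

(2) Summing over the strata gives $w(X)=\sigma(X_\C)\qf1$. The form on $H^d(X_\C,\Q)$ comes from a unimodular lattice, so it has the same Witt class. The dimensions are equal.
\end{proof}

Over real Puiseux series, the signature of (1) is the main theorem of \cite{BB}. The signature of \eqref{E:A} is the equality of \cite{Br,RRS} for nonsingular tropical limits.

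\begin{example}
A quintic surface in $\PP^3$ over $\Q_p$ whose coefficients induce a primitive triangulation of the Newton simplex has $\chi=10\qf1+45\qf{-1}$, for every prime $p$.

Nonsingularity is needed in Theorem~\ref{T:A}, since $\chi(V(x^2-c))=\qf2+\qf{2c}$. In Theorem~\ref{T:B} it is not enough that the $V(f^\xi)$ be smooth. Over $\Q_2$, the polynomial $x^2+2x-1$ has one bounded cell, with truncation $x^2-1$, and the discriminants $8$ and $4$ differ modulo squares.
\end{example}

\begin{proof}[Proof of Theorems \ref{T:A} and \ref{T:B}]
For $0\ne c\in\mathfrak m$, the polynomial $x^2+x+c$ is nondegenerate and $P=2$. The quadratic Euler characteristic of its zero scheme is a trace form of determinant $1-4c$. This proves the converse in Theorem~\ref{T:A}.

By Lemma~\ref{L:full}, it remains to prove \eqref{E:A} and \eqref{E:B} for $K$ full. If $\operatorname{char}\kappa\ne2$, this is Corollary~\ref{C:odd}. Otherwise $\operatorname{char}K=0$, and we use Propositions~\ref{P:B2} and \ref{P:A2}.
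\end{proof}

\section{Index of a logarithmic form}\label{S:index}

Let $X$ be smooth and projective of pure dimension $d$ over a field $L$ of characteristic not $2$. Let $D=\sum D_i$ be a strict normal crossings divisor, and put $X_I=\bigcap_{i\in I}D_i$, with $X_\emptyset=X$. We call $(D,\omega)$ a \emph{logarithmic pair} if $X\setminus D$ is affine and $\omega\in H^0(X,\Omega^1(\log D))$ has a constant residue $r_i\in L^*$ along each $D_i$. The zero scheme of $\omega$ is then projective and misses $D$, so it is finite.

\begin{prop}\label{P:GB}
For every logarithmic pair, $\ind(\omega)=\sum_I\big\langle\prod_{i\in I}(-r_i)\big\rangle\,w(X_I)$.
\end{prop}

We first compute the effect of a small perturbation.

\begin{lemma}\label{L:pert}
Let $(D,\omega)$ and $(H,\eta)$ be logarithmic pairs such that $D+H$ has strict normal crossings. Suppose that no zero of $\eta|_{X_I}$ lies on $D_j$ for $j\notin I$. Then, over $L((s))$,
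\[
\ind(\eta+s\omega)=\sum_I\Big\langle\prod_{i\in I}(-sr_i)\Big\rangle\ind(\eta|_{X_I}).
\]
\end{lemma}

\begin{proof}
View $\eta+s\omega$ as a section of $\Omega^1(\log(D+H))$ over $L[[s]]$. Its zero scheme misses $H$, so it is finite over $L[[s]]$, and its generic fiber misses $D$. Its closed points are the zeros of the forms $\eta|_{X_I}$.

Near a zero $z$ of $\eta|_{X_I}$, take \'etale coordinates $x_i$ ($i\in I$) and $y_j$, where $x_i$ is an equation of $D_i$. Write
\[
\eta+s\omega=\sum_{i\in I}\Big(a_i+\frac{sr_i}{x_i}\Big)dx_i+\sum_jb_j\,dy_j
\]
with $a_i,b_j$ regular. Each $a_i$ is a unit at $z$, since otherwise $z$ would be a zero of $\eta|_{X_{I\setminus i}}$ on $D_i$. The local ring of the zero scheme is defined by the functions $g_i=x_ia_i+sr_i$ and $b_j$, so $x_i=-sr_i/a_i$ in it. By the transformation law for residues, its contribution to the index is given by the functional
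\[
h\mapsto\Res\begin{bmatrix}h\prod x_i\,dx\,dy\\ g_i,\ b_j\end{bmatrix}
=\prod_{i\in I}(-sr_i)\cdot\Res\begin{bmatrix}h\prod a_i^{-1}\,dx\,dy\\ g_i,\ b_j\end{bmatrix}.
\]
The last residue defines a unimodular form over $L[[s]]$. At $s=0$ it becomes the residue of $h\prod a_i^{-2}\,dy$ on $X_I$ with respect to the $b_j$. Since $\prod a_i^{-2}$ is a square, this gives the contribution of $z$ to $\ind(\eta|_{X_I})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:GB}]
We use induction on $d$, the case $d=0$ being clear. We may assume $L$ infinite and perfect. Take general sections $s_0,s_\infty$ of a very ample line bundle, with divisors $H_0,H_\infty$. Put
\[
H=H_0+H_\infty,\qquad B=H_0\cap H_\infty,\qquad\varphi=s_0/s_\infty,\qquad\eta=\dlog\varphi.
\]

Lemma~\ref{L:pert} applies to these pairs. Indeed, the vanishing of $\eta|_{X_I}$ at a given point imposes $\dim X_I$ conditions on $s_0$, whereas $X_I\cap D_j$ has smaller dimension. It also applies with the pairs exchanged, because a general hyperplane section avoids a given finite set.

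Over $L[s^{\pm1}]$, the zero scheme of $\eta+s\omega$ misses $D+H$ and is finite. Hence $\ind(\eta+s\omega)=\qf{s^d}\alpha+\qf{s^{d+1}}\beta$ with $\alpha,\beta\in\W(L)$. We compute $\alpha$ by Lemma~\ref{L:pert} at $s=0$, and again at $s=\infty$ using $\eta+s\omega=s(\omega+s^{-1}\eta)$. The residues of $\eta$ are $1$ and $-1$, so we get
\begin{equation}\label{E:rec}
\sum_{|I|\equiv d\ (2)}\Big\langle\prod_{i\in I}(-r_i)\Big\rangle\ind(\eta|_{X_I})=\alpha=\ind(\omega)-\ind(\omega|_B).
\end{equation}

The strata $X_I$ on the left have even dimension. We claim that
\[
\ind(\eta|_{X_I})=w(X_I)-w(X_I\cap B).
\]
This is clear in dimension $0$. Otherwise, $\varphi$ is a morphism on the blow-up of $X_I$ along $X_I\cap B$, and its critical points are the zeros of $\eta|_{X_I}$. In even dimension, $d\varphi=\varphi\eta$ and $\eta$ have the same index. The claim follows from Theorem~\ref{T:RH} and $w(\PP^1)=0$.

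Substitute this in \eqref{E:rec} and apply the induction hypothesis to $B$. The strata of odd dimension contribute nothing, by Theorem~\ref{T:LR}.
\end{proof}

\section{Residue characteristic different from two}\label{S:odd}

For a field $L$, let $L(N)$ be the field of fractions of the symmetric algebra of $N\otimes L$. A primitive vector $\rho\in N$ is thus a nonzero element of $L(N)$. To a unimodular cone $\tau$ with primitive generators $\rho_1,\dots,\rho_r$ we attach the Pfister form
\[
\pi(\tau)=\prod_{i=1}^r(1+\qf{-\rho_i})\in\W(L(N)).
\]
Call $u\in M_\R$ \emph{generic} if its coordinates are algebraically independent. Evaluation at $u$ then orders $\Q(N)$ and defines a signature on $\W(\Q(N))$.

\begin{lemma}\label{L:sign}
Let $S_N\subset\W(\Q(N))$ be the subgroup generated by the forms $\qf{\rho_1\cdots\rho_r}$, where $r\ge0$ and the $\rho_i$ are part of a basis of $N$. An element $\alpha\in S_N$ whose signature vanishes at every generic $u$ is zero.
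\end{lemma}

\begin{proof}
We use induction on $n$. For a primitive vector $\rho$, the second residue of $\alpha$ along $\rho=0$ lies in $S_{N/\rho}$. Its signature at a generic point of this hyperplane is half the jump of the signature of $\alpha$ across it. By induction this residue is zero. There are no other residues, so $\alpha$ comes from $\W(\Q)$.

Primitive vectors are units for the Gauss extension of each $p$-adic valuation. Hence the second residues of $\alpha$ at odd primes vanish, and its determinant has even $2$-adic valuation. By the structure of $\W(\Q)$ \cite{La}, $\alpha$ is an integer multiple of $\qf1$. Its signature is zero, so $\alpha=0$.
\end{proof}

Let $\xi\in\cP$ and let $v$ be a vertex of $\xi$. With the notation of (T4), put
\[
b_{v,\xi}=\sum_\gamma(-2)^{\dim\xi-\dim\gamma}\,\pi(\gamma),
\]
where $\gamma$ runs over the cones of $\Sigma_v$ whose relative interior lies in that of $C_v\xi$. The next identity is an analogue of Brion's formula.

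\begin{lemma}\label{L:brion}
Let $\tau=\rec\xi$. Over any field $L$ of characteristic not $2$,
\[
\sum_{v\in\xi}b_{v,\xi}=2^{\dim\xi-\dim\tau}\,\pi(\tau)\quad\text{in }\W(L(N)).
\]
\end{lemma}

\begin{proof}
It suffices to treat $L=\Q$, since we can then extend scalars, or reduce modulo an odd prime with the first residue homomorphism. By Lemma~\ref{L:sign} we need only compare signatures at a generic $u$.

For a cone $C$, put $\delta(C)=1$ if $u\le0$ on $C$, and $\delta(C)=0$ otherwise. The signature of $\pi(\gamma)$ is $2^{\dim\gamma}\delta(\gamma)$. We have $\delta(C)=e_b(C)-e_b(C\cap\{u=1\})$, so $\delta$ is linear in the indicator function of $C$. The indicator function of $C_v\xi$ is the sum of those of the cones $\gamma$ above, with signs $(-1)^{\dim\xi-\dim\gamma}$. So $b_{v,\xi}$ has signature $2^{\dim\xi}\delta(C_v\xi)$. Finally, $\delta(C_v\xi)=1$ exactly when $u|_\xi$ is maximal at $v$. Thus $\sum_v\delta(C_v\xi)=\delta(\tau)$.
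\end{proof}

\begin{prop}\label{P:sp}
Let $K$ be full with $\operatorname{char}\kappa\ne2$, and let $Y$ be sch\"on. Then
\[
\spe\chi(Y)=\int_{N_\R}\chi(\ini_aY)\,de_b(a)\quad\text{in }\GW(\kappa).
\]
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ be monomial coordinates and $\rho_1,\dots,\rho_n$ the dual basis of $N$. Consider the invariant form $\omega=\sum\rho_i\dlog x_i$. Its residue along the toric divisor of a primitive vector $\rho$ is $\rho$. Let $J(Y)\in\W(K(N))$ and $J(Y_v)\in\W(\kappa(N))$ be its indices on $Y$ and $Y_v$. Apply Proposition~\ref{P:GB} to the compactifications (T1) and (T4), and write each closed stratum as a union of open ones. This gives
\begin{equation}\label{E:J}
J(Y)=\sum_{\tau\in\Sigma}\pi(\tau)\,w(Y_\tau),\qquad J(Y_v)=\sum_{\xi\ni v}b_{v,\xi}\,w(Y_\xi).
\end{equation}

Give $K(N)$ the Gauss valuation, with residue field $\kappa(N)$, and let $R$ be the valuation ring of its henselization. A zero of $\omega$ on $Y$ over this henselization has a valuation $a\in N_\R$, and it specializes to a zero of $\omega$ on $\ini_aY$. If $a$ is not a vertex of $\cP$, then $\ini_aY$ is invariant under the one-parameter subgroup of some primitive $\rho$. The form $\omega$ takes the value $\rho\neq0$ on the corresponding vector field, which is impossible at a zero. So $a$ is a vertex.

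For a vertex $v$, the zero scheme of $\omega$ on $\cY_v\otimes R$ is quasi-finite. As $R$ is henselian, it has a finite open and closed part containing its special fiber. The generic fiber of this part consists of the zeros of valuation $v$, and its Scheja--Storch form is unimodular over $R$. Therefore
\begin{equation}\label{E:spJ}
\spe J(Y)=\sum_vJ(Y_v).
\end{equation}
The number of zeros on $Y$ is $\deg c_d(\Omega^1(\log D))=(-1)^de(Y)$, and likewise for $Y_v$. So we also get $e(Y)=\sum_ve(Y_v)$, which is the required equality of ranks.

By \eqref{E:J}, \eqref{E:spJ} and Lemma~\ref{L:brion},
\[
\sum_\tau\pi(\tau)\spe w(Y_\tau)=\sum_\tau\pi(\tau)\sum_{\rec\xi=\tau}2^{\dim\xi-\dim\tau}w(Y_\xi).
\]
By (T2), the Witt part of the proposition is the equality of the two terms with $\tau=0$. The bounded cells of $\Trop Y_\tau$ are the $\xi/\tau$ with $\rec\xi=\tau$. So the terms with $\tau\ne0$ agree, by (T3) and induction on $n$. The remaining terms then agree in $\W(\kappa(N))$, and hence in $\W(\kappa)$.
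\end{proof}

\begin{cor}\label{C:odd}
Formulas \eqref{E:A} and \eqref{E:B} hold over every $2$-henselian field with $\operatorname{char}\kappa\ne2$.
\end{cor}

\begin{proof}
We may assume $K$ full, so that $\spe$ is an isomorphism. Formula \eqref{E:A} follows from $\chi(\ini_aY)=P_a(\qf{-1})$. For \eqref{E:B}, first apply Proposition~\ref{P:sp} to $V(f^\xi)$. Among the open cells of its subdivision, only the affine span of $\xi$ has $e_b\ne0$. So $\spe\chi(V(f^\xi))=\chi(V(\ini_\xi f))$. Then apply the proposition to $V(f)$.
\end{proof}

\section{De Rham cohomology of compact sets}\label{S:dR}

In the remaining sections $K$ is full, $\operatorname{char}K=0$ and $\operatorname{char}\kappa=2$. Let $X$ be a smooth variety and $V$ a compact subset of the Berkovich space $X^{\an}$. We write $\cH^\bullet(V)$ for the hypercohomology of the restriction to $V$ of the de Rham complex. It is the direct limit of the de Rham cohomology of the neighborhoods of $V$.

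For $X$ projective, $\cH^\bullet(X^{\an})=H^\bullet_{\dR}(X)$ by GAGA. General sheaf theory gives Mayer--Vietoris sequences for compact sets, and continuity under decreasing intersections. If $g$ is a continuous map from $V$ to a compact Hausdorff space, the stalk of $R^pg_*\Omega^\bullet$ at $a$ is $\cH^p(g^{-1}(a))$.

By a \emph{domain} we mean an affinoid domain in a smooth affine variety defined by inequalities $|g|\le r$ or $|g|\ge r$, with $g$ regular.

\begin{lemma}\label{L:germ}\
\begin{enumerate}
\item If a morphism of smooth varieties maps a domain $V$ isomorphically onto a domain $V'$, then $\cH^\bullet(V')\simeq\cH^\bullet(V)$.
\item For a domain $V$, we have $\cH^\bullet(V\times\{|z|\le r\})=\cH^\bullet(V)$ and
\[
\cH^\bullet(V\times\{|z|=r\})=\cH^\bullet(V)\oplus\dlog z\wedge\cH^{\bullet-1}(V).
\]
\item If $Z\subset X$ is a smooth subvariety and $V\subset Z^{\an}$ is compact, then $\cH^\bullet(V)$ is the same in $Z$ and in $X$.
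\end{enumerate}
\end{lemma}

\begin{proof}
An \'etale morphism is a local isomorphism at each point where it preserves the completed residue field \cite[Theorem 3.4.1]{Ber}. A local isomorphism which is injective on a compact set is injective near it. This proves (1). In (2), the domains have bases of affinoid neighborhoods, so their cohomology is computed by overconvergent forms. Expand these in $z$ and integrate term by term. For (3), \'etale coordinates and the same theorem identify $X^{\an}$ with $(Z\times\A^j)^{\an}$ near each point of $Z^{\an}$. Termwise integration shows that $\Omega^\bullet_X|_{Z^{\an}}\to\Omega^\bullet_Z$ is a quasi-isomorphism.
\end{proof}

We will use (1) as follows. A morphism of smooth affine $O$-schemes which is an isomorphism on special fibers is an isomorphism on formal completions. It therefore identifies their affinoid generic fibers.

\section{Complete intersections in residue characteristic two}\label{S:ci2}

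We join $f$ to its tropical limit by a disc and show that the cup product is constant on it. The tool is the following extension of Dwork's transfer principle.

\begin{thm}[Christol \cite{Ch}; see {\cite[Chapter V]{DGS}}]\label{T:Ch}
Let a connection be given, for the derivation $z\,d/dz$, by a matrix $A(z)$ of rational functions without poles in $|z|\le r_0$, with $A(0)$ nilpotent. Suppose that for every $z_0$ in a complete extension of $K$ with $|z_0|=r_0$, there is a basis of horizontal sections on $|z-z_0|<r_0$. Then an analytic change of basis on $|z|<r_0$ turns $A(z)$ into $A(0)$.
\end{thm}

Let $f$ be a sch\"on system with $\dim\Delta=n$. The height functions which give the same collection of supports of the $f^\xi$ form a relatively open rational cone. Choose in it a point $(\nu_{i,m})$ with nonnegative integer coordinates. After scaling, the vertices of the corresponding subdivision of $N_\R$ are lattice points. Put
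\[
f_{z,i}=\sum_mc_{i,m}z^{\nu_{i,m}}x^m.
\]
For each $\xi$, a vertex $y\in N$ of the corresponding cell gives integers $b_i$ with
\begin{equation}\label{E:transl}
f^\xi_{z,i}(z^yx)=z^{b_i}f_i^\xi(x).
\end{equation}
There is $r_0>1$ such that the heights $\val(c)+\val(z)\nu$ stay in the cone for $0<|z|\le r_0$. For such $z$, in any valued extension of $K$, equation \eqref{E:transl} shows that the initial systems of $f_z$ are translates of those of $f$. So $f_z$ is sch\"on.

Let $\Sigma$ be a smooth projective fan refining the normal fan of $\Delta$. The systems $f_z$ define a family of complete intersections in $X_\Sigma$. It is smooth and transverse to the orbits over a Zariski open set $S\subset\Gm$ which contains the punctured disc $0<|z|\le r_0$. Let $Z\to S$ be one of its closed strata.

\begin{lemma}\label{L:robba}
If $|z_0|=r_0$, every class in $H^\bullet_{\dR}(Z_{z_0})$ extends to a horizontal section of the Gauss--Manin connection on $|z-z_0|<r_0$.
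\end{lemma}

\begin{proof}
Enlarge $K$ to a full field containing $z_0$. Let $\DD=\{|z-z_0|\le r\}$ with $r<r_0$, and let $Z_\DD\subset Z^{\an}$ be its preimage. A class in $\cH^\bullet(Z_\DD)$ is a de Rham class of the total space, so it gives a horizontal section over $\DD$. It suffices to show that $\cH^\bullet(Z_\DD)\to H^\bullet_{\dR}(Z_{z_0})$ is an isomorphism.

We check this on the fibers of the tropicalization map from $Z_\DD$ to the tropical toric variety of $\Sigma$. Each fiber lies in one orbit. By Lemma~\ref{L:germ}(3) we may work in this orbit, where the equations are a face truncation of $f_z$. Translate and scale them, and write $z=z_0(1+\varepsilon y)$ with $|\varepsilon|=r/r_0<1$. The fiber becomes
\[
V=\{|x_j|=1,\ |y|\le1,\ g(x,y)=0\}.
\]
Here the system $g$ has coefficients in $O$, it is congruent to $g(x,0)$ modulo $\mathfrak m$, and its reduction has Jacobian of rank $k$ along its zero set. Let $V_0=V\cap\{y=0\}$. We must show that $\cH^\bullet(V)\to\cH^\bullet(V_0)$ is an isomorphism.

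Choose a matrix $C(x)$ of Laurent polynomials over $O$ which is a right inverse of the Jacobian modulo $\mathfrak m$ and $g(x,0)$. Consider the $O$-scheme of triples $(x,y,t)$, with $t\in\A^k$ and $x+C(x)t$ in the torus, such that
\[
g(x,0)=0,\qquad g(x+C(x)t,y)=0.
\]
On its special fiber, the second system is $t$ plus terms of higher order in $t$. So $\{t=0\}$ is open and closed in the special fiber, and the scheme is smooth along it. Restrict to a smooth affine open subscheme with special fiber $\{t=0\}$.

The maps sending a triple to $(x,y)$ and to $(x+C(x)t,y)$ are isomorphisms from this special fiber onto those of the models of $V_0\times\DD$ and of $V$. By Lemma~\ref{L:germ}, $\cH^\bullet(V)\simeq\cH^\bullet(V_0\times\DD)\simeq\cH^\bullet(V_0)$. The section $x\mapsto(x,0,0)$ shows that the composite is the restriction map.
\end{proof}

\begin{prop}\label{P:B2}
Formula \eqref{E:B} holds over $K$.
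\end{prop}

\begin{proof}
Let $Z\to S$ be a closed stratum of even relative dimension, and consider its middle de Rham cohomology. The Gauss--Manin connection is regular singular at $0$, with rational exponents \cite{Ka}. After replacing $\nu$ by a multiple, the exponents of all strata are integers. The canonical extension to $S\cup\{0\}$ then has a basis whose matrix $A(z)$ has no pole in $|z|\le r_0$, with $A_0=A(0)$ nilpotent.

By Lemma~\ref{L:robba} and Theorem~\ref{T:Ch}, there is an analytic basis on $|z|<r_0$ in which the connection has matrix $A_0$. Let $G=\sum G_jz^j$ be the Gram matrix of the cup product in this basis. The cup product is horizontal, so
\[
jG_j={}^t\!A_0G_j+G_jA_0.
\]
The operator on the right is nilpotent, so $G_j=0$ for $j\ne0$. Thus the forms at $z=1$ and over $K((z))$ both have matrix $G_0$.

By Theorem~\ref{T:LR} and the constancy of the rank, the fibers of every closed stratum at $z=1$ and over $K((z))$ have the same quadratic Euler characteristic in $\GW(K((z)))$. By additivity, $\chi(V(f))=\chi(V(f_z))$ in this ring.

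Now give $K((z))$ its $z$-adic valuation, whose residue field $K$ has characteristic $0$. By \eqref{E:transl} the initial systems of $f_z$ are translates of the $f^\xi$, so $f_z$ is sch\"on. Corollary~\ref{C:odd} and \eqref{E:transl} give \eqref{E:B} in $\GW(K((z)))$, into which $\GW(K)$ injects.
\end{proof}

\section{Tropically nonsingular varieties in residue characteristic two}\label{S:gen2}

A general tropically nonsingular variety need not lie in a family as above, because its matroids may not be realizable in characteristic $0$. Instead we compare de Rham cohomology with the tropical cohomology of \cite{IKMZ} by means of logarithmic forms, as in \cite{Li}. The local computation is of the kind made by de Shalit \cite{dS} for Drinfeld spaces.

\begin{lemma}\label{L:OS}
Let $\ell_1,\dots,\ell_r\in O[y_1,\dots,y_d]$ have degree at most $1$ and nonzero reductions, and let $V=\{|y_j|\le1,\ |\ell_i|=1\}$. The classes $\dlog\ell_i$ identify $\cH^\bullet(V)$ with the Orlik--Solomon algebra, with coefficients in $K$, of the arrangement in $\A^d_\kappa$ defined by the reductions.
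\end{lemma}

\begin{proof}
If $|h|<1$ on $V$, then $\log(1+h)$ converges near $V$, so $\dlog(1+h)$ is exact. Hence $V$ and the classes $\dlog\ell_i$ depend only on the reduced hyperplanes. We may assume that these are nonempty and distinct. The Orlik--Solomon relations come from minimal linear relations among $1$ and the reductions of the $\ell_i$. Each such relation lifts to $O$ after one $\ell_i$ is changed modulo $\mathfrak m$. So the Orlik--Solomon algebra maps to $\cH^\bullet(V)$.

We use induction on $r$. The case $r=0$ is Lemma~\ref{L:germ}(2). Otherwise, change coordinates so that $\ell_r=y_d$. Let $V'$ be the domain obtained by omitting $\ell_r$, and let $V''=V'\cap\{y_d=0\}$. For $c<1$, we have $V'\cap\{|y_d|\le c\}=V''\times\{|y_d|\le c\}$. Apply Mayer--Vietoris to this set and $V'\cap\{|y_d|\ge c\}$, use Lemma~\ref{L:germ}(2), and let $c$ tend to $1$. We obtain an exact sequence
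\[
\cdots\to\cH^p(V')\to\cH^p(V)\xrightarrow{\ \mathrm{res}\ }\cH^{p-1}(V'')\to\cH^{p+1}(V')\to\cdots.
\]
The short exact sequence of deletion and restriction \cite{OT} maps to it. By induction the maps to $\cH^\bullet(V')$ and $\cH^\bullet(V'')$ are isomorphisms. So $\mathrm{res}$ is surjective in every degree, and the five lemma applies.
\end{proof}

Let $Y$ be tropically nonsingular and let $X$ be as in (T1). The closure $\XX=\bigsqcup_\tau\Trop Y_\tau$ of $\Trop Y$ in the tropical toric variety of $\Sigma$ is a compact tropical manifold. It carries the sheaf of algebras $\cF^\bullet$ whose stalks on each $\Trop Y_\tau$ were defined in Section~\ref{S:E}. Put $H^{p,q}=H^q(\XX,\cF^p)$, and let $h^{p,q}$ be its rank.

\begin{lemma}\label{L:leray}
For the map $\trop:X^{\an}\to\XX$, the assignment $m\mapsto\dlog x^m$ induces an isomorphism of sheaves of algebras $\cF^\bullet\otimes K\simeq R^\bullet\trop_*\Omega^\bullet$.
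\end{lemma}

\begin{proof}
Consider the subsheaf of the constant sheaf $\bigwedge^\bullet M\otimes K$ with stalk $\bigwedge^\bullet(M\cap\tau^\perp)\otimes K$ on $\Trop Y_\tau$. It maps to both sheaves. We must show that, on each stalk, the two maps are surjective with the same kernel. By Lemma~\ref{L:germ}(3) and (T3), we may take a point $a\in N_\R$.

The fiber $\trop^{-1}(a)$ is the affinoid generic fiber of $\cY_a$. Choose coordinates $x_1,\dots,x_n$ in which $\ini_aY$ is linear. Then $d$ of them, say $y_1,\dots,y_d$, are coordinates on $\ini_aY$, and each $x_i$ restricts to the reduction of a polynomial $\ell_i(y)$ of degree at most $1$. The projection $y$ maps the fiber isomorphically onto the domain of Lemma~\ref{L:OS}, and $|x_i/\ell_i-1|<1$ there. We conclude by Lemma~\ref{L:germ}(1), Lemma~\ref{L:OS} and Zharkov's theorem.
\end{proof}

We need two results on tropical cohomology. Assume that $\XX$ is connected.

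\begin{thm}[Jell--Rau--Shaw \cite{JRS}]\label{T:PD}
Tropical manifolds satisfy Poincar\'e duality over $\Z$. In particular, the degree identifies $H^{d,d}$ with $\Z$, and the products $H^{p,q}\times H^{d-p,d-q}\to\Z$ are perfect modulo torsion.
\end{thm}

\begin{thm}[Amini--Piquerez \cite{AP}]\label{T:AP}
Let $\lambda$ be multiplication by an ample toric class and $\phi$ the monodromy operator, of bidegrees $(1,1)$ and $(-1,1)$. The rational cohomology of $\XX$ is the direct sum of isomorphic images $\lambda^i\phi^j\Pi^{p,q}$ of the primitive parts $\Pi^{p,q}\subset H^{p,q}_\Q$, for $0\le i\le d-p-q$ and $0\le j\le p-q$. If $d=2m$, the summands of $H^{m,m}_\Q$ are orthogonal. On the summand coming from $\Pi^{p,q}$, the intersection form is definite of sign $(-1)^q$.
\end{thm}

These are the hard Lefschetz, weight--monodromy and Hodge--Riemann statements of the main theorem of \cite{AP}. They are proved for unimodular complexes, and our case reduces to that one. Keeping the directions of the edges of $\cP$ imposes rational linear conditions on its vertices. A small displacement therefore makes the vertices rational without changing the cohomology ring. After scaling, there is a unimodular triangulation with the same recession fan \cite[\S4]{AP}.

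Let $d=2m$. The contribution of $\Pi^{p,q}$ and its images to $\sum(-1)^qh^{p,q}$ is $(-1)^q\dim\Pi^{p,q}$ if $p+q$ is even, and $0$ otherwise. Exactly one image lies in $H^{m,m}_\Q$ in the first case, and none in the second. So the signature of $H^{m,m}$ is $\sum(-1)^qh^{p,q}$.

\begin{prop}\label{P:A2}
Formula \eqref{E:A} holds over $K$.
\end{prop}

\begin{proof}
The ranks agree by Proposition~\ref{P:E}. By (T3) and induction on $d$, it suffices to prove that $w(X)=s\qf1$, where $s=\sum_\tau P_{Y_\tau}(-1)$.

The cohomology of $\cF^p$ on $\Trop Y$ is computed by the bounded cells. So \eqref{E:OS} shows that $(-1)^dP_Y(-1)$ is the Euler characteristic of $\bigoplus_p\cF^p$ on $\Trop Y$. By Theorem~\ref{T:PD}, $P_Y(-1)$ is its Euler characteristic with compact supports. Summing over the strata, we get
\[
s=\sum_{p,q}(-1)^qh^{p,q}.
\]
If $d$ is odd, then $s=0$ by duality and $w(X)=0$. Let $d=2m$. The fibers of $\trop$ are connected, so we may assume that $X$ and $\XX$ are connected. Modulo torsion, $H^{m,m}$ is a unimodular lattice of signature $s$. Its class in $\W(\Q)$ is therefore $s\qf1$.

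By Lemma~\ref{L:leray}, the Leray spectral sequence is a spectral sequence of algebras
\[
E_2^{q,p}=H^{p,q}\otimes K\ \Longrightarrow\ H^{p+q}_{\dR}(X).
\]
The only term of total degree $2d$ is $E_2^{d,d}\simeq K$. It survives, because $H^{2d}_{\dR}(X)\neq0$.

The tropical degree and the de Rham trace agree on this term. Indeed, the Chern class of a toric divisor is represented by a \v Cech cocycle of forms $\dlog x^m$ on the toric charts. So it lies in the first step of the Leray filtration, and its image in $E_\infty^{1,1}$ is the tropical Chern class. Choose a cone $\tau$ of dimension $d$ with $Y_\tau\ne\emptyset$, and multiply the classes of its $d$ divisors. The trace of the product is the length of $Y_\tau$, and its tropical degree is the cardinality of $\Trop Y_\tau$. These nonzero numbers are equal because $Y_\tau$ is tropically nonsingular.

We finish with the argument of Chern, Hirzebruch and Serre \cite{CHS}. The pairing of $E_2$ into $E_2^{d,d}$ is perfect. Each differential $d_r$ is a derivation which does not hit $E_r^{d,d}$, so it is self-adjoint up to sign. By induction the pairing is perfect on every page. The image $I$ of $d_r$ in $E_r^{m,m}$ is isotropic and $E^{m,m}_{r+1}=I^\perp/I$. Thus $E_\infty^{m,m}$ has the Witt class of $E_2^{m,m}$. In $H^d_{\dR}(X)$, the step $m+1$ of the Leray filtration is isotropic, and its orthogonal is the step $m$. So $H^d_{\dR}(X)$ has the Witt class of $E_\infty^{m,m}$. By Theorem~\ref{T:LR}, $w(X)=s\qf1$.
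\end{proof}

\end{document}
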